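\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}

\title{A short proof of the Isomorphism Conjecture in algebraic $K$-theory for negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Cyc}{\mathit{Cyc}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{dual}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
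\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The assembly map and the Isomorphism Conjecture}

Let $\Gamma$ be a discrete group and $R$ an associative unital ring. The groups $K_n(R\Gamma)$ are hard to compute directly, and Farrell and Jones \cite{FJ93} proposed to assemble them from the $K$-theory of small subgroups of $\Gamma$. We recall the formulation of Davis and L\"uck \cite{DL98}.

\begin{definition}
Let $\calf$ be a family of subgroups of $\Gamma$, that is, a nonempty set of subgroups containing all conjugates and all subgroups of its members. We write $E\Gamma(\calf)$ for any $\Gamma$-CW complex whose $H$-fixed set is contractible when $H\in\calf$ and empty when $H\notin\calf$. The family of cyclic subgroups, including the trivial one, is called $\Cyc$.
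\end{definition}

Davis and L\"uck define a homology theory $H_*^{\Or\Gamma}(-;\IK R^{-\infty})$ on $\Gamma$-CW complexes whose value on $\Gamma/H$ is $K_*(RH)$. Mapping $E\Gamma(\calf)$ to a point gives the assembly map
\[
A_{\calf\to\All}\colon H_n^{\Or\Gamma}(E\Gamma(\calf);\IK R^{-\infty})\longrightarrow K_n(R\Gamma).
\]

\begin{conjecture}[Isomorphism Conjecture]
If $\calf$ is the family of virtually cyclic subgroups, then $A_{\calf\to\All}$ is bijective for all $n\in\IZ$.
\end{conjecture}

A torsion free virtually cyclic group is cyclic, so for torsion free $\Gamma$ this family is $\Cyc$.

For fundamental groups of closed negatively curved manifolds, Bartels, Farrell, Jones and Reich proved bijectivity for $n\le 1$ and injectivity for all $n$ \cite[Theorems 1.3 and 1.4]{BFJR}. Bartels and Reich \cite{BR05} obtained bijectivity in all degrees. Bartels, L\"uck and Reich \cite{BLR08a,BLR08b} extended this to hyperbolic groups. The geometric half of their proof was later shortened by Kasprowski and R\"uping \cite{KR17} and by Bartels \cite{Bar17}. Bunke, Kasprowski and Winges \cite{BKW26} recast the algebraic half for $\infty$-categories. All these proofs rest on controlled algebra, a transfer with control estimates, and long thin cells or covers for a flow space.

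\subsection{Main Result}

We give a proof of the following theorem which needs none of these three tools.

\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian manifold of negative sectional curvature and let $\Gamma=\pi_1(M)$. For every associative unital ring $R$ and every $n\in\IZ$ the map
\[
A_{\Cyc\to\All}\colon H_n^{\Or\Gamma}(E\Gamma(\Cyc);\IK R^{-\infty})\longrightarrow K_n(R\Gamma)
\]
is bijective.
\end{theorem}

This contains both main theorems of \cite{BFJR}. The statement is that of \cite{BR05}, and only the proof is new.

We use the language of stable $\infty$-categories and Efimov's extension of $K$-theory to dualizable categories. Of the latter we need only that it is localizing and preserves filtered colimits. Beyond this we use the standard operations on sheaves and textbook facts about negative curvature. No earlier case of the conjecture and no control theorem is quoted.

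\subsection{Outline and comparison with earlier proofs}

In Section~\ref{functor} we attach a spectrum $\IF(Y)$ to each locally compact $\Gamma$-space $Y$. It is the cofiber of the assembly map with coefficients in the category of sheaves on $Y$. Theorem~\ref{main} says that $\IF(\pt)\simeq0$, so injectivity and surjectivity are treated together and in all degrees. Let $\overline X=\tilde M\cup\partial\tilde M$ be the universal covering together with its sphere at infinity. We show that
\[
\IF(\pt)\ \text{ is a retract of }\ \IF(\overline X)\simeq\IF(\partial\tilde M)\simeq 0 .
\]
The first equivalence is formal. The rest of the argument has three parts.

{\bf First part.} The transfer $\IF(\pt)\to\IF(\overline X)$ sends a module to the constant sheaf. Since $\overline X$ is a ball, this functor is fully faithful and has a left adjoint, which splits the transfer (Section~\ref{transfer}). Earlier proofs construct a transfer from controlled chain complexes, estimate its control, and then identify its composite with the projection; see \cite[Section 6]{BLR08b}. Here there is nothing to estimate.

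{\bf Second part.} We prove that $\IF(Y)\simeq0$ whenever a compact space $Y$ has almost equivariant maps to a certain finite dimensional space (Section~\ref{vanishing}). The proof is one Mayer--Vietoris argument in the Stone--\v Cech compactification of $Y\times[1,\infty)$. It replaces the controlled categories, the description of assembly as forgetting control, and the squeezing or stability theorems.

{\bf Third part.} We construct such maps for $Y=\partial\tilde M$ (Section~\ref{geometry}). The shortest earlier route known to us, \cite{Bar17}, builds a coarse flow space, covers it using dimension theory, and pulls the cover back. We use a greedy algorithm on words instead. Cyclic subgroups appear as periods of words, and the dimension bound holds because a lexicographically least geodesic is determined by its endpoints.

\subsection{Conventions}

Categories are $\infty$-categories, and limits and colimits are taken in that sense. Spaces on which we consider sheaves are locally compact Hausdorff, but need not be metrizable. Sets are regarded as discrete spaces. The derived category of right $R$-modules is $D(R)$. Throughout, $V$ denotes the $\Gamma$-set
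\[
V=\coprod_{C\in\Cyc}\Gamma/C .
\]

\subsection{Acknowledgment of sources}

The plan of transferring to a disk and then gaining control goes back to Farrell and Jones \cite{FJ86}. Its formulation through almost equivariant maps on $\overline X$ comes from \cite{BLR08b}; see also \cite{Bar18}. The idea of studying assembly through the $K$-theory of sheaves, where the left adjoint of the constant sheaf functor also plays a role, is due to Bartels, Efimov and Nikolaus; see \cite{KNP24} and \cite[Section 8]{MN26}. Equivariant sheaves for finite groups are treated in \cite{AMN26}.

Several steps have models in operator $K$-theory. Higson \cite{Hig00} moves a compact $\Gamma$-space into the coefficients. Theorem~\ref{vanish} is analogous to a theorem of Guentner, Willett and Yu \cite{GWY16}, which they prove by controlled methods. Our use of $Y\times[1,\infty)$ imitates the asymptotic morphisms of Connes and Higson \cite{CH90}.

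Lemma~\ref{labels} combines Krieger's marker construction \cite{Kri82} with the easy case of the periodicity theorem of Fine and Wilf \cite{FW65}. The closest precedent for Section~\ref{geometry} is the work of Naryshkin and Vaccaro \cite{NV23}, who use lexicographically least rays to bound the Borel asymptotic dimension of boundary actions.

\section{Preparations}\label{preparations}

\subsection{$K$-theory of dualizable categories}

A presentable stable category is {\em dualizable} if it is a retract, through colimit preserving functors, of a compactly generated stable category. A functor is {\em strongly continuous} if it has a right adjoint which preserves colimits. Dualizable categories and strongly continuous functors form a category $\Cat$. A sequence $\cala\to\calb\to\calc$ in $\Cat$ is {\em exact} if the first functor is fully faithful and the second identifies $\calc$ with $\calb/\cala$. We quote two facts from \cite{Efi24}; see also \cite{KNP24}.

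\begin{itemize}
\item[(K1)] $\Cat$ has all small colimits, and they agree with the colimits of presentable categories. Thus the colimit of a diagram is the limit of the diagram of right adjoints.
\item[(K2)] There is a functor $\IK$ from $\Cat$ to spectra which preserves filtered colimits and sends exact sequences to cofiber sequences. On compactly generated categories it is naturally the non-connective $K$-theory of the compact objects. (This is \cite[Theorem 0.1]{Efi24} with the comments following it.)
\end{itemize}

It follows that $\IK$ preserves arbitrary sums.

\begin{lemma}\label{groupoid}
Colimits indexed by a groupoid preserve exact sequences in $\Cat$.
\end{lemma}

\begin{proof}
Colimits commute with quotients. Over a groupoid all transition functors are invertible, so by (K1) the colimit is naturally the limit of the same diagram. A limit of fully faithful functors is fully faithful.
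\end{proof}

\subsection{The category of sheaves over a space}

Let $\Shv(Y)$ be the category of $D(R)$-valued sheaves on $Y$. The following facts are standard; see \cite[Section 7.3]{Lur09}, \cite[Appendix A]{Lur17}, \cite{Vol21} and \cite{KNP24}.

\begin{itemize}
\item[(S1)] $\Shv(Y)$ is dualizable, and $\Shv(\coprod_i Y_i)=\bigoplus_i\Shv(Y_i)$.
\item[(S2)] If $f$ is proper, then the pullback $f^*$ is strongly continuous. If $f$ is a local homeomorphism, then $f^*$ has a left adjoint $f_!$. It is strongly continuous and commutes with base change.
\item[(S3)] Let $i\colon Z\to Y$ be a closed inclusion with open complement $j\colon U\to Y$. Then
\[
\Shv(U)\xrightarrow{j_!}\Shv(Y)\xrightarrow{i^*}\Shv(Z)
\]
is exact, and $i_*$ identifies $\Shv(Z)$ with the sheaves that vanish on $U$.
\item[(S4)] For $E\in D(R)$, the canonical map from $E$ to the sections of the constant sheaf with value $E$ over a contractible open set is an equivalence.
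\end{itemize}

An action of $\Gamma$ on $Y$ induces one on $\Shv(Y)$. For equivariant $f$ the functors in (S2) are equivariant.

\section{The functor to spectra}\label{functor}

\subsection{Identifying the assembly map}

Let $\calc$ be a dualizable category with $\Gamma$-action and let $S$ be a $\Gamma$-set. Put
\[
\calc[S]=\Big(\bigoplus_S\calc\Big)_{h\Gamma},
\]
where $\Gamma$ acts diagonally and homotopy orbits are formed in $\Cat$. Equivalently, $\calc[S]$ is the colimit of $\calc$ over the transport groupoid $\overline S$. It is a functor of $\calc$ and of $S$. Let $V^{\bullet+1}$ be the simplicial $\Gamma$-set $[k]\mapsto V^{k+1}$, whose faces omit and whose degeneracies repeat a coordinate.

\begin{definition}
Set
\[
\IF(\calc)=\cofib\Big(\,\big|\IK(\calc[V^{\bullet+1}])\big|\longrightarrow\IK(\calc[\pt])\Big).
\]
For a $\Gamma$-space $Y$ we abbreviate $\IF(\Shv(Y))$ to $\IF(Y)$.
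\end{definition}

By (K2) and Lemma~\ref{groupoid}, the functor $\calc\mapsto\IF(\calc)$ preserves filtered colimits and sends equivariant exact sequences to cofiber sequences. By (S2), $\IF(Y)$ is covariant for equivariant local homeomorphisms and contravariant for equivariant proper maps.

\begin{proposition}\label{identify}
If $\IF(\pt)\simeq0$, then $A_{\Cyc\to\All}$ is bijective in all degrees.
\end{proposition}

\begin{proof}
We have $\Shv(\pt)=D(R)$ with the trivial action. The category $D(R)[S]$ is the derived category of right modules over the $R$-linear category $R\overline S$, and maps of $\Gamma$-sets act by induction. Its compact objects are the retracts of bounded complexes over the additive category $R\overline S_\oplus$ of finitely generated free modules. The non-connective $K$-theory of an additive category agrees naturally with that of its bounded complexes \cite{Sch06,BGT13}. So on orbits $S\mapsto\IK(D(R)[S])$ is the functor $S\mapsto\IK^{-\infty}(R\overline S_\oplus)$ which defines the theory of Davis and L\"uck. As it takes disjoint unions to sums, it gives their homology spectrum on all $\Gamma$-sets.

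That homology spectrum commutes with geometric realization. Hence $\IF(\pt)$ is the cofiber of the map which $|V^{\bullet+1}|\to\pt$ induces on it. The $H$-fixed set of $|V^{\bullet+1}|$ is $|(V^H)^{\bullet+1}|$. It is contractible if $V^H\ne\emptyset$, that is, if $H$ is cyclic, and empty otherwise. Thus $|V^{\bullet+1}|$ is a model for $E\Gamma(\Cyc)$.
\end{proof}

\subsection{Formal properties}

Below, $\colim_I$ is the colimit over the nonempty subsets $I\subset\{1,\dots,m\}$, ordered by reverse inclusion.

\begin{proposition}\label{formal}
Let $Y$ be a $\Gamma$-space.
\begin{itemize}
\item[\rm(i)] {\bf Exactness.} Let $Z\subset Y$ be closed and invariant. For each equivariant local homeomorphism $\pi\colon Y'\to Y$ there is a cofiber sequence
\[
\IF(\pi^{-1}(Y-Z))\to\IF(Y')\to\IF(\pi^{-1}Z),
\]
which is natural in the space $Y'$ over $Y$.
\item[\rm(ii)] {\bf Mayer--Vietoris.} Let $U_1,\dots,U_m$ be invariant open sets covering $Y$, and put $U_I=\bigcap_{i\in I}U_i$. Then $\colim_I\IF(U_I)\to\IF(Y)$ is an equivalence.
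\item[\rm(iii)] {\bf Induced spaces.} If $Y$ has a continuous equivariant map to a $\Gamma$-set with cyclic stabilizers, then $\IF(Y)\simeq0$.
\item[\rm(iv)] {\bf Half-lines.} $\IF(Y\times[1,\infty))\simeq0$, where $\Gamma$ acts trivially on $[1,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply $\IF$ to the sequence (S3). Naturality is the base change property in (S2). (For the coherent passage to left adjoints see \cite[4.7.4.18]{Lur17}.)

(ii) Let $m=2$. By (i), the cofiber of $\IF(U_1\cap U_2)\to\IF(U_1)$ maps by an equivalence to the cofiber of $\IF(U_2)\to\IF(Y)$, both being $\IF(Y-U_2)$. The general case follows by induction on $m$.

(iii) A $\Gamma$-set with cyclic stabilizers maps equivariantly to $V$, so there is a continuous equivariant map $\phi\colon Y\to V$. By (S1) we have $\Shv(Y)[S]=\Shv(Y\times S)_{h\Gamma}$. Hence $\IF(Y)$ is formed by applying the covariant functor $\IK(\Shv(-)_{h\Gamma})$ to the augmented simplicial space $Y\times V^{\bullet+1}\to Y$. The maps
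\[
(y,v_0,\dots,v_k)\mapsto(y,\phi(y),v_0,\dots,v_k),\qquad k\ge-1,
\]
are equivariant local homeomorphisms and provide an extra degeneracy. So the augmentation becomes an equivalence after realization.

(iv) This also follows from \cite[Theorem 0.2]{Efi24}, but the classical bisection argument for continuous cohomology theories suffices. For a compact interval $J$ let $\tilde\IF(J)$ be the cofiber of the pullback $\IF(Y)\to\IF(Y\times J)$. For $b\in J$, restriction to $Y\times\{b\}$ is left inverse to this pullback. So by (i)
\begin{equation}\label{puncture}
\IF(Y\times(J-\{b\}))\xrightarrow{\ \simeq\ }\tilde\IF(J).
\end{equation}
Taking for $b$ the midpoint, we see that restriction to the two halves of $J$ is an equivalence $\tilde\IF(J)\to\tilde\IF(J')\oplus\tilde\IF(J'')$.

Suppose that $x\in\pi_*\tilde\IF([0,1])$ is nonzero. Repeated bisection gives intervals $J_0\supset J_1\supset\cdots$, meeting in a single point $b$, on each of which $x$ is nonzero. By (K1) and (S3), $\colim_k\Shv(Y\times J_k)$ is the category of sheaves on $Y\times J_0$ which vanish off $Y\times J_k$ for every $k$. This is $\Shv(Y\times\{b\})$. Hence $\colim_k\pi_*\tilde\IF(J_k)=0$, a contradiction. So $\tilde\IF([0,1])\simeq0$, and (\ref{puncture}) gives $\IF(Y\times[0,1))\simeq0$.
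\end{proof}

\section{The transfer}\label{transfer}

\begin{proposition}\label{retract}
If $\Gamma$ acts by homeomorphisms on a closed Euclidean ball $\overline X$, then $\IF(\pt)$ is a retract of $\IF(\overline X)$.
\end{proposition}

\begin{proof}
The map $p\colon\overline X\to\pt$ is proper, so $p^*\colon D(R)\to\Shv(\overline X)$ is equivariant and strongly continuous. By (S4) we have $(p^*E)(U)=E$ for every nonempty convex relatively open $U\subset\overline X$. The case $U=\overline X$ shows that $p^*$ is fully faithful. The convex open sets form a basis closed under finite intersections, so they detect equivalences of sheaves. Since limits of sheaves are computed on sections, $p^*$ preserves limits. It therefore has a left adjoint $p_\sharp$, which is strongly continuous because $p^*$ preserves colimits.

As $p^*$ is fully faithful, $p_\sharp p^*\simeq\mathrm{id}$ and $p_\sharp$ is the quotient functor by its kernel $\caln$. This kernel is the left orthogonal of the constant sheaves and hence is $\Gamma$-invariant. So the quotient inherits a $\Gamma$-action, and
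\[
D(R)\xrightarrow{\ p^*\ }\Shv(\overline X)\longrightarrow\Shv(\overline X)/\caln
\]
are equivariant morphisms in $\Cat$ whose composite is an equivalence. Now apply $\IF$.
\end{proof}

\section{A Vanishing Theorem}\label{vanishing}

\begin{definition}
Let $Q_N$ be the set of functions $\phi\colon V\to[0,1]$ which attain the value $1$ and are nonzero at no more than $N$ points. We use the supremum norm $\|\cdot\|$ and the action $(g\phi)(v)=\phi(g^{-1}v)$.
\end{definition}

The hypothesis of the next theorem is a variant of the finite $\calf$-amenability discussed in \cite{Bar18}.

\begin{theorem}[Vanishing]\label{vanish}
Let $\Gamma$ be torsion free and let $Y$ be a compact $\Gamma$-space. Suppose that there are a number $N$ and continuous maps $f_n\colon Y\to Q_N$, $n\ge1$, such that for every $g\in\Gamma$
\[
\lim_{n\to\infty}\ \sup_{y\in Y}\|f_n(gy)-gf_n(y)\|=0 .
\]
Then $\IF(Y)\simeq0$.
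\end{theorem}

\begin{proof}
Let $P$ be the $\Gamma$-set of nonempty finite subsets of $V$. Its stabilizers are virtually cyclic and torsion free, hence cyclic. Put $T=Y\times[1,\infty)$. We will turn the $f_n$ into finitely many maps $T\to P$ which become equivariant at infinity, each on its own open set.

{\bf Step 1. Thresholds.}
Define a continuous map $f\colon T\to\ell^\infty(V)$ by
\[
f(y,n+s)=(1-s)f_n(y)+sf_{n+1}(y),\qquad 0\le s\le1 .
\]
Each $f(x)$ is nonzero at no more than $2N$ points and has maximum at least $1/2$. For each $g$ the continuous function $e_g(x)=\|f(gx)-gf(x)\|$ tends to zero at infinity in $T$.

Put $m=2N+1$, $\epsilon=1/(5m)$ and $\theta_i=2i\epsilon$ for $1\le i\le m$. Then $0<\theta_i<1/2$, and we define
\[
\Lambda_i(x)=\{v\in V\mid f(x)(v)>\theta_i\}\in P,\qquad
\rho_i(x)=\min_{v\in V}|f(x)(v)-\theta_i| .
\]
The functions $\rho_i$ are continuous and bounded. The $m$ intervals $(\theta_i-\epsilon,\theta_i+\epsilon)$ are disjoint and miss $0$, so one of them contains no value of $f(x)$. This gives the first of the inequalities
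\begin{equation}\label{rho}
\max_i\rho_i(x)\ge\epsilon,\qquad |\rho_i(gx)-\rho_i(x)|\le e_g(x).
\end{equation}
The second holds because $f(x)$ and $gf(x)$ take the same values. A perturbation smaller than $\rho_i(x)$ moves none of these values across $\theta_i$. Hence, for $x,x'\in T$ and $g\in\Gamma$,
\begin{equation}\label{stable}
\|f(x')-gf(x)\|<\rho_i(x)\quad\Longrightarrow\quad\Lambda_i(x')=g\Lambda_i(x).
\end{equation}

{\bf Step 2. Spaces over the compactification.}
Let $W$ be the Stone--\v Cech compactification of $T$. As $T$ is locally compact, $Z=W-T$ is closed. The $\Gamma$-action, the projection $q\colon T\to Y$ and the functions $\rho_i$, $e_g$ all extend continuously to $W$. The inequalities (\ref{rho}) remain true, and $e_g=0$ on $Z$. Put
\[
O_i=\{x\in W\mid\rho_i(x)>0\},\qquad Z_i=Z\cap O_i .
\]
By (\ref{rho}) the $Z_i$ are invariant open subsets of $Z$ which cover $Z$.

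By (\ref{stable}) with $g=1$, the map $\Lambda_i$ is locally constant on $T\cap O_i$. So $x\mapsto(x,\Lambda_i(x))$ is an open embedding of $T\cap O_i$ in $T\times P$. Use it to glue
\[
W_i=(T\times P)\cup_{T\cap O_i}O_i .
\]
The projection $W_i\to W$ is a local homeomorphism. Two distinct points with the same image both lie in the open Hausdorff subspace $T\times P$. Thus $W_i$ is locally compact Hausdorff.

As a set, $W_i$ is the disjoint union of $T\times P$ and $Z_i$. Let $\Gamma$ act diagonally on the first piece and by the given action on the second. Each $g\in\Gamma$ is clearly continuous on $T\times P$. The remaining points lie in the open subset $\{e_g<\rho_i\}$ of $O_i$. By (\ref{rho}) the homeomorphism $g$ of $W$ maps this subset into $O_i$, and by (\ref{stable}) with $x'=gx$ it agrees there with the action just defined. So the action on $W_i$ is continuous, and $W_i\to W$ is equivariant.

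For nonempty $I\subset\{1,\dots,m\}$ let $W_I$ be the fiber product over $W$ of the $W_i$ with $i\in I$. These spaces and their projections form a diagram of equivariant local homeomorphisms over $W$. The part of $W_I$ over $T$ is $T\times P^I$, and the part over $Z$ is $Z_I=\bigcap_{i\in I}Z_i$.

{\bf Step 3. Comparing the two ends.}
Apply \ref{formal}(i) to the closed subsets $Y=Y\times\{1\}$ and $Z$ of $W$. We get a commutative diagram
\[
\xymatrix{
\colim_I\IF(Y\times P^I)\ar[d] & \colim_I\IF(W_I)\ar[l]\ar[r]\ar[d] & \colim_I\IF(Z_I)\ar[d]\\
\IF(Y) & \IF(W)\ar[l]_-{r}\ar[r] & \IF(Z).
}
\]
The two arrows pointing right have fibers $\colim_I\IF(T\times P^I)$ and $\IF(T)$, so they are equivalences by \ref{formal}(iv). The right vertical arrow is an equivalence by \ref{formal}(ii). Hence so is the middle one. The upper left corner is zero by \ref{formal}(iii), and therefore $r$ is null. But $q\colon W\to Y$ is a proper equivariant retraction, so $r\circ q^*$ is the identity of $\IF(Y)$. Thus $\IF(Y)\simeq0$.
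\end{proof}

\section{Geometric preparations needed for applying the Vanishing Theorem}\label{geometry}

In this section $\Gamma$ is an infinite hyperbolic group. Fix a finite symmetric generating set $A\subset\Gamma-\{1\}$ and write $|g|$ for the word length. Fix an integer $\delta\ge1$ such that each side of a geodesic triangle in the Cayley graph lies within $\delta$ of the union of the other two. Each side of a geodesic quadrilateral then lies within $2\delta$ of the union of the other three.

We recall the following from \cite[III.H.3]{BH99}. The boundary $\partial\Gamma$ is a compact metrizable $\Gamma$-space. Every geodesic ray $c$ has an endpoint $c(\infty)\in\partial\Gamma$, and every point of $\partial\Gamma$ is the endpoint of a ray from $1$. Two rays have the same endpoint if and only if they stay a bounded distance apart. The endpoint is continuous under pointwise convergence of rays. Put
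\[
N=3\cdot\big(\#\{g\in\Gamma\mid |g|\le2\delta\}\big)^2 .
\]

\begin{proposition}\label{maps}
For every integer $n>2\delta$ there is a continuous map $f_n\colon\partial\Gamma\to Q_N$ such that
\[
\|f_n(g\xi)-gf_n(\xi)\|\le|g|/n\qquad\text{for all }g\in\Gamma,\ \xi\in\partial\Gamma .
\]
\end{proposition}

We need two lemmas for the proof.

\subsection{Labels for paths}

A {\em path} is a map $c$ from an interval of integers to $\Gamma$ whose {\em letters} $c(j)^{-1}c(j+1)$ lie in $A$. We write $c[a,b]$ for its restriction to $[a,b]$, reparametrized to start at $0$. The group acts on paths by left translation, which does not change the letters. The first lemma does not use hyperbolicity.

\begin{lemma}\label{labels}
For every integer $L\ge1$ there are an integer $\ell$ and an equivariant map $\lambda$ from the set of paths $[0,\ell]\to\Gamma$ to $V$ with the following property. For every path $c\colon[0,\ell+L]\to\Gamma$, the labels $\lambda(c[j,j+\ell])$ with $0\le j\le L$ take at most three values.
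\end{lemma}

\begin{proof}
Consider first a path $c\colon\IZ\to\Gamma$. The {\em type} of $j\in\IZ$ is the word spelled by $c[j,j+2L]$. Fix a list $w_1,\dots,w_r$ of all words of length $2L$. Put $J_0=\emptyset$ and
\[
J_k=J_{k-1}\cup\{j\text{ of type }w_k\mid |j-j'|>L\text{ for all }j'\in J_{k-1}\}.
\]
Call the elements of $J_r$ {\em marked}. By construction:
\begin{itemize}
\item[(a)] Every integer is within distance $L$ of a marked one.
\item[(b)] Marked integers at distance at most $L$ have the same type.
\item[(c)] Whether $j\in J_k$ depends only on the word spelled by the path $c[j-(k+1)L,\,j+(k+1)L]$. This follows by induction on $k$.
\end{itemize}

A {\em period} of a word $w=a_1\cdots a_{2L}$ is an integer $q\ge1$ with $a_i=a_{i+q}$ for $1\le i\le 2L-q$. Let $p\le 2L$ be the least period and put $u(w)=a_1\cdots a_p\in\Gamma$. If $q$ is a period with $p<q\le L$, then so is $q-p$. Indeed, for $1\le i\le2L-q+p$ we have $a_i=a_{i+q}=a_{i+q-p}$ if $i\le L$, and $a_i=a_{i-p}=a_{i+q-p}$ if $i>L$. Hence $p$ divides every period $q\le L$.

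To an integer $j$ of type $w$ assign the coset
\[
v(j)=c(j)\langle u(w)\rangle\in\Gamma/\langle u(w)\rangle\subset V .
\]
Suppose that $j$ and $j+q$ are marked, with $1\le q\le L$. By (b) they have the same type $w$, so $q$ is a period of $w$. Therefore $c(j+q)=c(j)u(w)^{q/p}$ and $v(j+q)=v(j)$. Thus $v$ is constant on the marked points of any interval of length $L$.

Put $h=(r+2)L$ and $\ell=2h$. Given a path $c\colon[0,\ell]\to\Gamma$, extend it to $\IZ$. By (a) there is a least marked $j\in[h-L,h+L]$, and we set $\lambda(c)=v(j)$. By (c) this is independent of the extension, and it is clearly equivariant.

Finally let $c$ have length $\ell+L$, and extend it to $\IZ$. Marking commutes with shifts of the parameter. So each label in the statement is $v(j)$ for a marked $j\in[h-L,h+2L]$. This interval is a union of three intervals of length $L$.
\end{proof}

\subsection{Shortlex rays}

Order the set $A$. Among the geodesic paths from $g$ to $g'$ exactly one spells the lexicographically least word; we call it {\em shortlex}. Translates and subpaths of shortlex paths are shortlex. A ray is shortlex if all its finite subpaths are.

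Every $\xi\in\partial\Gamma$ is the endpoint of a shortlex ray from $1$. To see this, take a geodesic ray $\gamma$ from $1$ to $\xi$. The shortlex paths from $1$ to $\gamma(k)$ stay within $\delta$ of $\gamma$, and a subsequence converges pointwise to the required ray.

Now fix $n>2\delta$ and take $\ell$ and $\lambda$ from Lemma~\ref{labels} with $L=4n$. For a shortlex ray $c$ put
\[
\mu(c)=\lambda(c[4n,4n+\ell])\in V .
\]
Then $\mu(gc)=g\mu(c)$. Let $\Omega$ be the space of shortlex rays with $|c(0)|\le n$. It is compact in the topology of pointwise convergence, and $\mu$ is locally constant on it.

\begin{lemma}\label{count}
For each $\xi\in\partial\Gamma$, the map $\mu$ takes at most $N$ values on the rays $c\in\Omega$ with $c(\infty)=\xi$.
\end{lemma}

\begin{proof}
Fix a geodesic ray $\gamma$ from $1$ to $\xi$. Let $c\in\Omega$ end at $\xi$ and let $t\ge2n$ be an integer. Consider a geodesic quadrilateral with corners $1$, $\gamma(s)$, $c(s)$, $c(0)$, two of whose sides run along $\gamma$ and $c$. The distance from $\gamma(t)$ to the side joining $c(0)$ and $1$ is at least $t-n>2\delta$. For large $s$ its distance to the side joining $\gamma(s)$ and $c(s)$ also exceeds $2\delta$, since that side has bounded length. So $\gamma(t)$ is within $2\delta$ of a vertex $c(t')$. The triangle inequality gives $|t-t'|\le n+2\delta<2n$.

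Apply this with $t=2n$ and with $t=10n+\ell$. We find $0\le a\le4n$ and $b\ge8n+\ell$ such that $c(a)$ is within $2\delta$ of $\gamma(2n)$ and $c(b)$ is within $2\delta$ of $\gamma(10n+\ell)$. A shortlex path is determined by its endpoints. So as $c$ varies there are at most $N/3$ possibilities for $c[a,b]$. This path has length at least $\ell+L$, and $c[4n,4n+\ell]$ is its subpath of length $\ell$ starting at position $4n-a\in[0,L]$. By Lemma~\ref{labels} each possibility allows at most three values of $\mu(c)$.
\end{proof}

\begin{proof}[Proof of \ref{maps}]
Choose a metric $d$ on $\partial\Gamma$. For a shortlex ray $c$ and $\xi\in\partial\Gamma$ put
\[
\Delta(c,\xi)=d\big(c(0)^{-1}c(\infty),\,c(0)^{-1}\xi\big).
\]
Then $\Delta(gc,g\xi)=\Delta(c,\xi)$, and $\Delta$ is continuous on the compact space $\Omega\times\partial\Gamma$.

The tuples $(c_0,\dots,c_N,\xi)\in\Omega^{N+1}\times\partial\Gamma$ with pairwise distinct $\mu(c_i)$ form a compact set. By Lemma~\ref{count} the function $\max_i\Delta(c_i,\xi)$ is positive on this set, so it is bounded below by some $\eta>0$. In other words, for every $\xi$ the map $\mu$ takes at most $N$ values on $\{c\in\Omega\mid\Delta(c,\xi)<\eta\}$. Define
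\[
f_n(\xi)(v)=\sup_{\mu(c)=v}\ \max\Big\{0,\ 1-\frac{|c(0)|}{n}-\frac{\Delta(c,\xi)}{\eta}\Big\},
\]
where $c$ runs over all shortlex rays with $\mu(c)=v$ and $\sup\emptyset=0$.

Only rays $c\in\Omega$ with $\Delta(c,\xi)<\eta$ contribute, so $f_n(\xi)$ is nonzero at no more than $N$ points. A shortlex ray from $1$ to $\xi$ contributes the value $1$. Thus $f_n(\xi)\in Q_N$. Uniform continuity of $\Delta$ on $\Omega\times\partial\Gamma$ shows that $f_n$ is continuous. Finally, replacing $(c,\xi,v)$ by $(gc,g\xi,gv)$ leaves $\Delta$ unchanged and changes $|c(0)|$ by at most $|g|$. Hence $|f_n(g\xi)(gv)-f_n(\xi)(v)|\le|g|/n$ for all $v$.
\end{proof}

\section{Bijectivity}

Let $M$ and $\Gamma$ be as in Theorem~\ref{main}. We use the following classical facts; see \cite{EO73} and \cite[II.4, II.8, III.H]{BH99}. The group $\Gamma$ is torsion free and hyperbolic. Its action on $\tilde M$ extends to the compactification $\overline X=\tilde M\cup\partial\tilde M$, which is homeomorphic to a closed ball with interior $\tilde M$. The sphere $\partial\tilde M$ is equivariantly homeomorphic to $\partial\Gamma$.

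\begin{proof}[Proof of Theorem~\ref{main}]
There is nothing to prove for the trivial group, so let $\Gamma$ be infinite. Cover $M$ by finitely many open balls. Their preimages form an invariant open cover of $\tilde M$. Each preimage, and hence each intersection of preimages, has a continuous equivariant map to the $\Gamma$-set $\Gamma$. So $\IF(\tilde M)\simeq0$ by \ref{formal}(ii) and (iii).

After reindexing, the maps of Proposition~\ref{maps} satisfy the hypothesis of Theorem~\ref{vanish}. So $\IF(\partial\tilde M)\simeq0$. The cofiber sequence
\[
\IF(\tilde M)\to\IF(\overline X)\to\IF(\partial\tilde M)
\]
from \ref{formal}(i) now gives $\IF(\overline X)\simeq0$. By Proposition~\ref{retract} we have $\IF(\pt)\simeq0$, and Proposition~\ref{identify} completes the proof.
\end{proof}

\end{document}
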